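\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\colim}{colim}

\title[TC of spherical space forms]{On the topological complexity of spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minowa asked for the topological complexity of $S^N/G$, where $G$ is a finite group acting freely on the sphere. We answer this question asymptotically for every $G$. If $q$ is the smallest prime dividing $|G|$, then
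\[
\TC(S^N/G)=2N-(q^2-1+o(1))\log_qN
\]
for all $N$ outside a set of density zero. This covers lens spaces of arbitrary order and all space forms with nonabelian fundamental group. The upper bound comes from an estimate of the Adams filtration of a stable Euler class, together with a vanishing line for the homotopy orbits of finite $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The \emph{topological complexity} of a space $X$ was defined by Farber \cite{F} in connection with robot motion planning. It is the least integer $\TC(X)=k$ such that $X^2$ is a union of $k+1$ open sets, on each of which a path from $x$ to $y$ can be chosen continuously in $(x,y)$. An $N$-dimensional complex satisfies $\TC(X)\le 2N$. Costa and Farber \cite{CF} showed that equality is decided by the top power of a cohomology class coming from the fundamental group. It is much harder to tell how far $\TC(X)$ lies below $2N$, since higher obstructions then intervene.

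The basic test case is a spherical space form $S^N/G$. For $G=\Z/2$ and $N\neq1,3,7$, its topological complexity is the immersion dimension of $\mathbb{RP}^N$ \cite{FTY}, for which there are the classical bounds of Milgram \cite{Mg}, James \cite{J} and Davis \cite{Da}. For lens spaces, Gonz\'alez \cite{Go} translated the problem into one about biequivariant maps of spheres. Values close to $2N$ were found under strong hypotheses on $N$ and the order of the group \cite{FG,Go,GVW}. For nonabelian groups, Iwase and Miyata \cite{IM} treated $S^3/Q_8$. Minowa \cite{M1} proved $\TC(S^3/Q_{8m})=6$, and asked for $\TC(S^N/G)$ for all $G$ and $N$. More recently he obtained an odd-primary analog of Davis's lower bound and deduced that $\TC(S^N/G)=(2+o(1))N$ \cite{M2}; see also \cite{KM}. As far as we know, for $|G|>2$ the upper bounds in the literature improve on $2N$ only by a bounded amount.

In this paper, we determine the asymptotics of $2N-\TC(S^N/G)$ for every $G$. By an \emph{$N$-model} of a finite group $G$, we mean a finite connected $N$-dimensional CW-complex with fundamental group $G$ and $(N-1)$-connected universal cover, where $N\ge3$. The quotient of $S^N$ by a free action of $G$ is homotopy equivalent to an $N$-model, and in this case every Sylow subgroup of $G$ is cyclic or generalized quaternion \cite[XII.11, XVI.9]{CE}. The Milnor construction $B_NG$ studied in \cite{KM,M2} is another $N$-model.

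\begin{theorem}\label{main}
Let $G\neq1$ be a finite group whose Sylow subgroups are cyclic or generalized quaternion, and let $q$ be the smallest prime dividing $|G|$. There is a set of integers of natural density one such that, as $N\to\infty$ in this set,
\[
\TC(X)=2N-(q^2-1+o(1))\log_qN
\]
uniformly for all $N$-models $X$ of $G$. In particular, this holds for the quotients $S^N/G$ by free actions.
\end{theorem}

\noindent
For instance, $2N-\TC$ is asymptotic to $8\log_3N$ for lens spaces of order $3$, $9$ or $15$, and to $3\log_2N$ for the quaternion and binary polyhedral groups. The dimensions in which $G$ acts freely and linearly form an arithmetic progression, so the theorem applies to almost all of them.

Theorem \ref{main} follows from bounds that are valid in every dimension. Let $\nu_p$ denote the $p$-adic valuation, and set
\[
\lambda_p=2p^2-2,\qquad c_p(N)=\nu_p\binom{2\lfloor N/2\rfloor}{\lfloor N/2\rfloor},\qquad
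\omega_p(N)=1+\max_{|M-N|\le(\log N)^2}\nu_p(M).
\]
For almost all $N$, we have $c_p(N)\sim\frac12\log_pN$ and $\omega_p(N)=O(\log\log N)$.

\begin{theorem}\label{bounds}
Let $G\neq 1$ be a finite group and $\varepsilon>0$. There is a constant $\gamma$ such that the following hold for every $N$ and every $N$-model $X$ of $G$.
\begin{enumerate}
\item If the Sylow subgroups of $G$ are cyclic or generalized quaternion, then
\[
2N-\TC(X)\ge\min_{p\,\mid\,|G|}\bigl((\lambda_p-\varepsilon)c_p(N)-\gamma\,\omega_p(N)\bigr).
\]
\item If $G$ has a subgroup of prime order $p$ that is central in its normalizer, then
\[
2N-\TC(X)\le\lambda_pc_p(N)+\gamma\,\omega_p(N).
\]
\end{enumerate}
\end{theorem}

\noindent
For lens spaces and quaternion groups, the two parts involve the same primes, so the bounds match up to the error terms.

Part (1) is the main point. The number $\lambda_p$ is the degree of $v_2\in\BP_*$. We show that the obstruction to motion planning has Adams filtration about $c_p(N)$, and that it vanishes once its filtration lies above a line of slope $1/\lambda_p$. There are $v_1$-periodic classes above this line, coming from the cyclic subgroups of $G^2$. We exclude them by constructing a lift to the Adams tower whose restriction to each cyclic $p$-subgroup is zero. Part (2) uses the $\BP$-Euler class, as in \cite{Da,M2}. We give a short independent proof, which yields the constant $\lambda_p$ directly.

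Section \ref{top pre} reduces the problem to a stable Euler class and recalls facts on Adams towers. Section \ref{alg pre} contains the arithmetic and the nonvanishing result needed for (2). Section \ref{filtration} estimates the Adams filtration, and Section \ref{vanishing} establishes the vanishing line. Both theorems are proved in Section \ref{appl}, and Section \ref{rem} collects some questions.

\subsection*{Notation and conventions}
We write $H=H\F_p$, and $S$ for the sphere spectrum. A \emph{Borel $K$-spectrum} is a spectrum with an action of the group $K$, in the $\infty$-categorical sense. It is \emph{$m$-connective} if its underlying homotopy groups vanish below degree $m$, and \emph{connective} if $m=0$. For a $K$-space $A$, let $\wt A$ denote the cofiber of $A_+\to S^0$, and call $S^0\to\wt A$ the \emph{unit}. For joins we have $\wt{A*A'}=\wt A\wedge\wt{A'}$. For a representation $V$, the unit of $\wt{S(V)}=S^V$ is denoted by $a_V$. We set
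\[
\langle A,E\rangle_K=F(A_+,E)^{hK}.
\]
If $A$ is a finite free $K$-complex, then $\langle A,E\rangle_K\simeq(DA_+\wedge E)_{hK}$, where $D$ denotes duality. Under this equivalence, restriction to a subgroup corresponds to the transfer. Powers of spectra and of maps are smash powers.

\section{Topological preliminaries}\label{top pre}

\subsection{Sectional category and Euler classes}

Let $G^2$ act on $G$ by $(a,b)\cdot c=acb^{-1}$, and let $v_G\colon S^0\to\wt G$ be the unit. This is a stable version of the canonical class of \cite{CF}. For an $N$-model $X$ with universal cover $\overline X$, it gives classes
\[
v_G^k\in\pi_0\langle\overline X{}^2,\wt G^k\rangle_{G^2}.
\]

\begin{proposition}\label{criterion}
Let $X$ be an $N$-model of $G$.
\begin{enumerate}
\item If $\TC(X)\le k$, then there is a $G^2$-map $\overline X{}^2\to G^{*(k+1)}$.
\item If $k\ge N+2$ and $v_G^k=0$, then $\TC(X)\le k-1$.
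\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Sv}, $\TC(X)\le k-1$ if and only if the $k$-fold fiberwise join of the path fibration has a section. The path fibration maps to the covering $\overline X{}^2\times_{G^2}G\to X^2$, which proves (1).

The space $G^{*k}$ is $(k-2)$-connected, and $2N\le2(k-2)+1$. In this range, the vanishing of the stable cohomotopy Euler class $v_G^k$ implies that the $k$-fold join of the covering has a section \cite[\S3]{KW}. The map of fibers $\Omega X\to G$ is $(N-1)$-connected, so its $k$-fold join is $(N+k-2)$-connected. Since $N+k-2\ge2N$, the section lifts. This proves (2).
\end{proof}

Let $P\ne1$ be a cyclic $p$-group or a generalized quaternion group. Set $\K=\mathbb C$ or $\K=\mathbb H$ accordingly, let $r=\dim_{\mathbb R}\K$, and embed $P$ in the group $S(\K)$ of unit scalars. Let $L_1,L_2,L_3$ denote the representations of $S(\K)^2$ on $\K$ in which $(g,h)$ sends $u$ to $gu$, $hu$ and $guh^{-1}$, respectively. We set
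\[
\Gamma=P^2,\qquad A_n=S((n+1)L_1)\times S((n+1)L_2).
\]
The action of $\Gamma$ on $A_n$ is free.

\begin{lemma}\label{sylow}
Let $X$ be an $N$-model of $G$, and let $k\ge1$. Then $v_G^k$ vanishes after tensoring with $\Z_p$ in each of the following cases.
\begin{enumerate}
\item The prime $p$ does not divide $|G|$.
\item A Sylow $p$-subgroup $P$ is as above, and $v_P^k=0$ in $\pi_0\langle A_n,\wt P^k\rangle_\Gamma\otimes\Z_p$ for some $n$ with $r(n+1)-1\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup. Restriction to $P^2$ followed by the transfer is multiplication by an element of $\pi^0(X^2)$ of degree $[G:P]^2$, which is a $p$-local unit. So it suffices to show that the restriction of $v_G^k$ vanishes. This restriction is the image of $v_P^k$ under the inclusion $P\subset G$ of $P^2$-sets. If $P=1$, then $\wt P$ is contractible. In case (2), obstruction theory gives a $P$-map $\overline X\to S^{r(n+1)-1}$, and we pull back along its square.
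\end{proof}

\subsection{Adams towers and nilpotence}

Let $\overline H$ be the fiber of $S_{(p)}\to H$, and let $T_\sigma=\overline H{}^\sigma$ be the Adams tower. The spectra $T_\sigma$ are connective, the maps $T_{\sigma+1}\to T_\sigma$ become null after smashing with $H$, and their cofibers are $H$-modules.

For multiplicative arguments we use the filtered spectrum
\[
\A^sE=\mathrm{Tot}\bigl(\tau_{\ge s}(H^{\bullet+1}\wedge E)\bigr),\qquad s\in\Z,
\]
as in \cite{GIKR}. The functor $\A$ is lax symmetric monoidal for the Day convolution of filtered spectra. Its associated graded $\gr\,\A E$ is obtained from the cosimplicial graded vector space $\pi_*(H^{\bullet+1}\wedge E)$, that is, from the cobar construction on $H_*E$, by a lax symmetric monoidal functor to graded $H$-modules. Thus we have:
\begin{equation}\label{discrete}
\gr\,\A\text{ factors, as a lax symmetric monoidal functor, through a $1$-category.}
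\end{equation}

Let $E$ be the $p$-completion of a finite spectrum. The group $\pi_j\gr^s\A E$ is the Adams $E_2$-term in stem $j$ and filtration $s-j$, so it is zero for $s<j$. It follows that
\begin{equation}\label{low}
\pi_j\A^0E\cong\pi_jE\quad(j\ge0),\qquad \pi_{-1}\A^0E\cong\ker(\pi_{-1}E\to H_{-1}E).
\end{equation}
The spectrum $T_\sigma\wedge E$ is the fiber of $E\to\mathrm{Tot}_{\sigma-1}(H^{\bullet+1}\wedge E)$. Since $\mathrm{Tot}_{\sigma-1}\tau_{\ge\sigma+1}(H^{\bullet+1}\wedge E)$ is $2$-connective, the map $\pi_0\A^{\sigma+1}E\to\pi_0E$ has a natural lift
\begin{equation}\label{compare}
\pi_0\A^{\sigma+1}E\to\pi_0(T_\sigma\wedge E).
\end{equation}

We also need the following form of the nilpotence theorem \cite{DHS}, due to Hopkins and Smith. A proof is given in \cite{Ma}; see also \cite[Appendix B]{BHS}. Let $\overline{\BP}$ be the fiber of $S_{(p)}\to\BP$.

\begin{theorem}\label{nilpotence}
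There is a function $t(d)=o(d)$ such that, for every connective $p$-local spectrum $Y$, the map $\pi_d(\overline{\BP}{}^{t(d)}\wedge Y)\to\pi_dY$ is zero.
\end{theorem}

\section{Algebraic preliminaries}\label{alg pre}

\subsection{Binomial coefficients}

\begin{lemma}\label{stable}
If $|2a-N|$ and $|2b-N|$ are at most $(\log N)^2$, then
\[
\Bigl|\nu_p\binom{a+b}{a}-c_p(N)\Bigr|\le\omega_p(N).
\]
\end{lemma}

\begin{proof}
We have $\nu_p\binom{a+b}a=\sum_{l\ge1}(\lfloor(a+b)/p^l\rfloor-\lfloor a/p^l\rfloor-\lfloor b/p^l\rfloor)$, and each term is $0$ or $1$. For $l\ge\omega_p(N)$, no multiple of $p^l$ lies within $(\log N)^2$ of $N$. So the $l$-th term is unchanged if we replace $a$ and $b$ by $\lfloor N/2\rfloor$.
\end{proof}

\begin{lemma}\label{density}
For each prime $p$, there is a set of density one on which $c_p(N)=(\frac12+o(1))\log_pN$ and $\omega_p(N)=O(\log\log N)$.
\end{lemma}

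\begin{proof}
Let $n=\lfloor N/2\rfloor$. Then $c_p(N)$ is the number of $l\ge1$ for which the fractional part of $n/p^l$ is at least $\frac12$. Choose $n\le M$ uniformly at random, and fix $\eta>0$. For $l,l'\le(1-\eta)\log_pM$, these events have probability $\frac12+O(p^{-l})+o(1)$ and covariance $O(p^{-|l-l'|})+o(1)$. The first claim follows from Chebyshev's inequality on letting $\eta\to0$. For the second claim, observe that the integers $N$ lying within $(\log N)^2$ of a multiple of some $p^l\ge(\log N)^3$ have density zero.
\end{proof}

The next proof adapts the estimate of denominators in Kedlaya's algorithm \cite{Ke}.

\begin{lemma}\label{coefficient}
Let $m\ge1$ and $0\le a\le k$, and let $\mu$ be the maximum of $\nu_p$ on $\{1,\dots,m\}\cup\{k+1,\dots,k+m\}$. For some $0\le l\le p-2$, the coefficient of $t^{a-l}$ in $(1-t^{p-1})^m(1-t)^k$ has valuation at most $\nu_p\binom ka+\mu$.
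\end{lemma}

\begin{proof}
Set $f=(1-t)^k$ and $h=1-t^{p-1}$. The roots $\zeta\in\Z_p$ of $h$ are distinct modulo $p$. Let $\eta_\zeta\in\mathbb Q_p[[t-\zeta]]$ be the primitive of $t^{-a-1}f$ with zero constant term. Integrating term by term, we see that the first $m$ coefficients of the power series $\eta_\zeta/(t^{-a}fh)$ lie in $p^{-\mu}\Z_p$. Indeed, the denominators are $k+1,\dots,k+m$ for $\zeta=1$, and $1,\dots,m$ otherwise. By the Chinese remainder theorem, there is $R\in p^{-\mu}\Z_p[t]$ of degree less than $m(p-1)$ that agrees with each of these series modulo $(t-\zeta)^m$.

Set $\eta=t^{-a}fhR$. Then $\eta'=t^{-a-1}f\cdot R_0$, where $R_0\in p^{-\mu}\Z_p[t]$ has degree less than $(m+1)(p-1)$. By the choice of $R$, we have $R_0\equiv1$ modulo $(t-\zeta)^m$ for each $\zeta$. Hence
\[
t^{-a-1}f-\eta'=t^{-a-1}fh^mR_1,\qquad R_1\in p^{-\mu}\Z_p[t],\quad\deg R_1\le p-2.
\]
Taking residues at $t=0$ proves the statement.
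\end{proof}

\subsection{Level structures}

Let $+_F$ denote the formal group law of $\BP$, and use the Araki generators. We recall that
\begin{equation}\label{pseries}
[p](x)=x\,g(x^{p-1}),\qquad g(z)=p+v_1z+\cdots.
\end{equation}
After $p$-completion, $[\zeta](x)=\zeta x$ whenever $\zeta^{p-1}=1$. We set
\begin{equation}\label{g01}
g_0=g(x^{p-1}),\qquad g_1=\frac{g(x^{p-1})-g(y^{p-1})}{x^{p-1}-y^{p-1}}.
\end{equation}
The constant terms of these series are $p$ and $v_1$. The series $x-_Fy$ is a unit multiple of $x-y$. Therefore, if $[p](y)=0$ and $j\equiv\zeta\pmod p$, then
\begin{equation}\label{linear}
x-_F[j](y)\text{ is a unit multiple of }x-\zeta y.
\end{equation}

\begin{proposition}\label{nonvanishing}
Let $P=\Z/p$ and $i\ge1$. Set $m=(p-1)i$ and $k=2n-(p^2-1)i-(p-2)$, and suppose $0\le n-m\le k$. Let $\mu$ be as in Lemma \ref{coefficient}. If $\nu_p\binom{k}{n-m}+\mu\le i$, then there is no $\Gamma$-map $A_n\to S(kL_3)$.
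\end{proposition}

\begin{proof}
Suppose that such a map exists. Then the $\BP$-Euler class $(x-_Fy)^k$ vanishes on $A_n/\Gamma$. Let $J=(x^{n+1},y^{n+1})$. By the Gysin sequences, the kernel of
\[
\BP^*[x,y]/J=\BP^*(\mathbb{CP}^n\times\mathbb{CP}^n)\to\BP^*(A_n/\Gamma)
\]
is generated by $[p](x)$ and $[p](y)$.

Specialize $v_2=1$ and $v_l=0$ for $l>2$, and consider the ring
\[
D=\Z_p[[v_1,x,y]]/(g_0,g_1),
\]
which is Drinfeld's ring of level $p$ structures \cite{Dr}. The elements $g_0,g_1,x,y$ form a regular system of parameters of $\Z_p[[v_1,x,y]]$. So $D$ is a regular local ring with parameters $x,y$, and $\gr\,D=\F_p[x,y]$. Since $[p](x)=[p](y)=0$ in $D$, we get $(x-y)^k=0$ in $D/J$.

The series $[p](z)$ has Weierstrass degree $p^2$ over $D$. It has the $p^2$ distinct roots $[a](x)+_F[b](y)$. By comparing linear coefficients and using \eqref{linear}, we see that in $D$,
\[
p\text{ is a unit multiple of }\Delta=(xy)^{p-1}(x^{p-1}-y^{p-1})^{p-1}.
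\]
Set $f_j=p^{-j}\Delta^j(x-y)^k\in\mathbb Q_p[x,y]/J$. If $f_j$ is integral and divisible by $p$, then $f_{j+1}=\Delta\cdot(f_j/p)$ is integral, and it is a unit multiple of $f_j$ in $D/J$.

For $0\le l\le p-2$, the monomial $x^{n-(p-2)+l}y^{n-l}$ is not in $J$. Its coefficient in $\Delta^i(x-y)^k$ is that of $t^{n-m-l}$ in $(1-t^{p-1})^m(1-t)^k$. By Lemma \ref{coefficient}, one of these coefficients has valuation at most $i$. So there is a least $j\le i$ such that $f_j\notin p\Z_p[x,y]/J$. This $f_j$ is integral and homogeneous, and it has nonzero image in $\gr(D/J)=\F_p[x,y]/J$. Hence $f_0\ne0$ in $D/J$, a contradiction.
\end{proof}

\section{The Adams filtration of the Euler class}\label{filtration}

We keep the notation $P$, $\Gamma$, $L_i$ and $A_n$ of Section \ref{top pre}. Hereafter, the coefficients in $\langle A_n,-\rangle$ are implicitly smashed with the $p$-complete sphere.

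We call a nontrivial cyclic subgroup $C\subset\Gamma$ \emph{generic} if its subgroup of order $p$ lies in none of $P\times1$, $1\times P$ and the diagonal. There are no generic subgroups for $p=2$. For odd $p$, the condition says that the characters $L_1,L_2,L_3$ are faithful on $C$. In this case, power maps of degree prime to $p$ give $p$-local equivalences of genuine $C$-spectra
\begin{equation}\label{power}
S^{L_1}\simeq S^{L_2}\simeq S^{L_3}
\end{equation}
that are compatible with the units. We set $z_k=a_{kL_3}\in\pi_0\langle A_n,S^{kL_3}\rangle_\Gamma$.

\begin{theorem}\label{AF}
Let $n<k\le2n$ and $\sigma\ge1$. Suppose that $\nu_p\binom ka>\sigma$ for $k-n\le a\le n$. Then $z_k$ has a lift to $\pi_0\langle A_n,T_\sigma\wedge S^{kL_3}\rangle_\Gamma$ whose restriction to each generic subgroup is zero.
\end{theorem}

In cohomology, $z_k$ is $(x-y)^k$ in a ring with $x^{n+1}=y^{n+1}=0$, so it is divisible by $p^{\sigma+1}$. The binomial expansion is not available in stable cohomotopy. We replace it by a lift of $z_k$ to a colimit indexed by monomials.

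\subsection{Diagrams of monomials}

We regard $\N^2$ and $\N^3$ as categories with an arrow $m\to m'$ whenever $m\ge m'$. The maps $a_{L_1}$ and $a_{L_2}$ define diagrams on $\N^2$,
\[
R_k(a,b)=\langle A_n,S^{kL_3-aL_1-bL_2}\rangle_\Gamma,\qquad
R'_k(a,b)=\prod_{C\text{ generic}}\langle A_n,S^{kL_3-aL_1-bL_2}\rangle_C,
\]
and restriction gives a map $R_k\to R'_k$. The Thom isomorphism identifies $H_*R_k(a,b)$ with an even shift of $H^{-*}(A_n/\Gamma)$, and similarly for $R'_k$.

\begin{lemma}\label{pairing}
There are pairings $R_k(m)\wedge R_{k'}(m')\to R_{k+k'}(m+m')$, natural in $m,m'\in\N^2$, and compatible pairings for $R'$. They are the usual products for $m=m'=0$, and they induce the cup product in homology.
\end{lemma}

\begin{proof}
Let $L$ be $L_1$ or $L_2$. By duality, it suffices to construct $S(\K)^2$-equivariant isometries $(a+a')L\cong aL\oplus a'L$ that commute, up to coherent homotopy, with the standard inclusions in both variables. We proceed by induction on $l=a+a'$.

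Let $W_j$ be the Stiefel manifold of equivariant isometric embeddings $jL\to lL$. The choices already made determine a point of $W_{l-1}\times^h_{W_{l-2}}W_{l-1}$ if $a,a'\ge1$, and a point of $W_{l-1}$ otherwise. We have to lift this point to $W_l$ up to homotopy. This is possible because $W_{l-1}$ and the fiber $S^{2r-1}$ of $W_{l-1}\to W_{l-2}$ are connected. The isometries preserve orientations, hence Thom classes.
\end{proof}

For $m=(a,b,s)\in\N^3$, define a filtered spectrum $\Psi_k(m)$ by $\Psi_k(m)^t=\A^{s+t}R_k(a,b)$. Define $\Psi'_k(m)$ from $R'_k$ in the same way. For a subposet $U\subset\N^3$, let $U^\flat$ be the same set, in which we retain only the relations between triples with the same $(a,b)$. We consider the pullback
\[
\Phi_k(U)=\colim_U\Psi_k\ \times_{\colim_U\Psi'_k}\ \colim_{U^\flat}\Psi'_k.
\]
The last factor is a direct sum over the pairs $(a,b)$. Thus it records an actual expansion into monomials on the generic subgroups.

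\begin{definition}
An upward closed subset $U\subset\N^3$ \emph{carries} $z_k$ if $z_k$ lies in the image of $\pi_0\Phi_k(U)^0\to\pi_0\A^0R_k(0,0)=\pi_0R_k(0,0)$.
\end{definition}

\noindent
This property passes to larger sets. Let $U_k$ be the upward closed set generated by the triples
\[
\Bigl(a,\ k-a,\ \nu_p\binom ka\Bigr),\qquad0\le a\le k.
\]

\begin{lemma}\label{start}
The set $U_1$ carries $z_1$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the pushout of $S^{-L_1}\leftarrow S^{-L_1-L_2}\to S^{-L_2}$. It is dual to the cofiber of $(S(L_1)\times S(L_2))_+\to S^0$. Hence the equivariant map
\[
S(L_1)\times S(L_2)\to S(L_3),\qquad(u,w)\mapsto u\overline w,
\]
lifts $a_{L_3}$ to a map $S^0\to\Pi\wedge S^{L_3}$. This lifts $z_1$ to the pushout of $R_1(1,0)\leftarrow R_1(1,1)\to R_1(0,1)$. We have $H_{-1}R_1(1,1)=H^{1-r}(A_n/\Gamma)=0$. By \eqref{low} and the Mayer--Vietoris sequences, applying $\A^0$ to the three terms does not change $\pi_0$ of the pushout. The same holds for $R'_1$.

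It remains to show that the restriction of this lift comes from $\pi_0R_1'(1,0)\oplus\pi_0R_1'(0,1)$. Let $C$ be generic, so that $p$ is odd. The obstruction for $C$ is induced by an element of the genuine equivariant stable group $[S^{L_1+L_2-1},S^{L_3}]^C$. By \eqref{power}, this group is $p$-locally $[S^{L_1-1},S^0]^C$. There is an exact sequence
\[
[S^0,S^0]^C\to\pi^0(S(L_1)/C)\to[S^{L_1-1},S^0]^C\to[S^{-1},S^0]^C=0.
\]
Since $\pi^0(S(L_1)/C)=\Z\oplus\Z/2$ and the first map hits the unit, the obstruction vanishes at $p$.
\end{proof}

\subsection{The Frobenius step}

Lemma \ref{pairing} gives pairings $\Phi_k(U)\otimes\Phi_{k'}(U')\to\Phi_{k+k'}(U+U')$. Therefore:
\begin{equation}\label{product}
\text{if $U$ carries $z_k$ and $U'$ carries $z_{k'}$, then $U+U'$ carries $z_{k+k'}$.}
\end{equation}
For $p$-th powers one can do better, in analogy with the congruence $(\sum u_i)^p\equiv\sum u_i^p\pmod p$. The argument below is a variant of the familiar proof that $E\mapsto(E^p)^{tC_p}$ is exact \cite[III.1]{NS}. Set $e_3=(0,0,1)$.

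\begin{proposition}\label{frobenius}
Suppose that $U$ carries $z_k$. Let $U''=U+\dots+U$ with $p$ summands, and let $pU$ be the upward closed set generated by $\{pm\mid m\in U\}$. Then $pU\cup(U''+e_3)$ carries $z_{pk}$.
\end{proposition}

\begin{proof}
Take a lift $u\in\pi_0\Phi_k(U)^0$ of $z_k$. By compactness, it comes from $\Phi_k(\Lambda)$ for a finite subposet $\Lambda\subset U$. For $\Omega\subset\Lambda^p$, let $\Phi^{(p)}(\Omega)$ be the pullback formed as in the definition of $\Phi_k$, using $\Psi_k(m_1)\otimes\dots\otimes\Psi_k(m_p)$, its primed version, and the order induced from $(\Lambda^\flat)^p$. Let $\Omega_0\subset\Lambda^p$ be the diagonal. Iterating the pairing, we get a map of cofiber sequences
\[
\xymatrix{
\Phi^{(p)}(\Omega_0)\ar[r]\ar[d]&\Phi^{(p)}(\Lambda^p)\ar[r]\ar[d]&Q\ar[d]\\
\Phi_{pk}(pU)\ar[r]&\Phi_{pk}(U'')\ar[r]&M.
}
\]
The cyclic group $C_p$ acts on the top row. The class $u^{\otimes p}$ is a homotopy fixed point of $\Phi^{(p)}(\Lambda^p)^0$, and it maps to a lift $u^p\in\pi_0\Phi_{pk}(U'')^0$ of $z_{pk}$.

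We first show that $(\gr^0Q)^{tC_p}=0$. Filter each of the three colimits over $\Lambda^p$ by the skeleta of the nerve. The group $C_p$ freely permutes the simplices that do not lie in the diagonal. So the cofiber of the diagonal part has a finite filtration by induced objects. These have trivial Tate construction, and $Q$ is the pullback of the three cofibers.

We next show that $\gr^0Q\to\gr^0M$ is equivariant for the trivial action on the target. The $p$-fold pairing on $R_k$ induces the cup product in homology, so it is invariant there under cyclic permutations. The same holds for $R'_k$. By \eqref{discrete}, these equalities make the pairings on $\gr\,\A R_k$ and $\gr\,\A R'_k$ coherently invariant, naturally in the indices and compatibly with restriction. The shift by $s$ is given by tensoring with a representable filtered spectrum. This depends on $s\in(\N,+)$ in a symmetric monoidal way, so the pairings on $\gr\,\Psi_k$ and $\gr\,\Psi'_k$ are also coherently invariant. Thus the associated graded of the whole diagram is equivariant, with trivial action on the bottom row.

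By the first step, the norm $(\gr^0Q)_{hC_p}\to(\gr^0Q)^{hC_p}$ is an equivalence. By the second step, the image of $u^p$ in $\pi_0\gr^0M$ therefore lies in the image of the transfer
\[
\gr^0M\wedge(BC_p)_+\to\gr^0M.
\]
This transfer is null, because $\gr^0M$ is an $H$-module and the composite $\Sigma^\infty(BC_p)_+\to S\to H$ is $p=0\in H^0(BC_p)$.

Finally, for an upward closed set $V$, the structure map $\Phi_{pk}(V)^1\to\Phi_{pk}(V)^0$ is naturally identified with the map $\Phi_{pk}(V+e_3)^0\to\Phi_{pk}(V)^0$ induced by inclusion. So the vanishing in $\pi_0\gr^0M$ says that $u^p$ lifts to the pushout of
\[
\Phi_{pk}(pU)^0\leftarrow\Phi_{pk}(pU+e_3)^0\to\Phi_{pk}(U''+e_3)^0.
\]
This pushout maps to $\Phi_{pk}(pU\cup(U''+e_3))^0$ over $\Phi_{pk}(U'')^0$, and the proof is finished.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AF}]
We first show that $U_k$ carries $z_k$ for every $k\ge1$. Let $s_p$ denote the sum of the digits in base $p$. This function is subadditive, and
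\[
(p-1)\,\nu_p\binom{a+b}a=s_p(a)+s_p(b)-s_p(a+b).
\]
Hence $U_k+U_{k'}\subset U_{k+k'}$ whenever $s_p(k+k')=s_p(k)+s_p(k')$. If $k$ is a power of $p$, the same formula gives
\[
pU_k\subset U_{pk},\qquad U_k+\dots+U_k+e_3\subset U_{pk},
\]
where there are $p$ summands $U_k$. Thus Lemma \ref{start} and Proposition \ref{frobenius} prove the claim for powers of $p$. The general case follows from \eqref{product} by writing $k$ as a sum of $s_p(k)$ powers of $p$.

We now use the null-homotopies of $a_{L_1}^{n+1}$ and $a_{L_2}^{n+1}$ on $A_n$. A null-homotopy of $a_{L_i}^{n+1}$ is the same as a map from the diagram $a\mapsto S^{-aL_i}$ to the diagram that equals $S^0$ for $a\le n$ and $0$ for $a>n$, which is the identity at $a=0$. Smashing these two maps over $A_n/\Gamma$, we obtain a map $R_k\to\overline R_k$. Here $\overline R_k(a,b)$ is $R_k(0,0)$ for $a,b\le n$, and zero otherwise. We also get a compatible map $R'_k\to\overline R{}'_k$.

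If $(a,b,s)\in U_k$ and $a,b\le n$, then $s\ge\sigma+1$ by hypothesis. So on $U_k$, the diagram $\A^s\overline R_k(a,b)$ is equivalent to $\A^{\max(s,\sigma+1)}\overline R_k(a,b)$. We obtain a map
\[
\colim_{U_k}\Psi_k^0\to\A^{\sigma+1}R_k(0,0)
\]
over $\A^0R_k(0,0)$, and a compatible map for $R'_k$. This gives a lift of $z_k$ to $\pi_0\A^{\sigma+1}R_k(0,0)$.

The restriction of this lift to $R'_k$ comes from the colimit over $U_k^\flat$, which is a direct sum over pairs $(a,b)$ with $a+b\ge k$. On each summand, the map to $\A^{\sigma+1}R'_k(0,0)$ is either zero or induced by $a_{L_1}^aa_{L_2}^b$. By \eqref{power}, on a generic subgroup the latter is equivalent to $a_{L_1}^{a+b}$, which is null on $A_n$ since $a+b>n$. So the restriction is zero. We conclude by \eqref{compare}.
\end{proof}

\subsection{Passage to the canonical class}

\begin{proposition}\label{transfer}
Suppose that $z_j$ has a lift to $\pi_0\langle A_n,T_\sigma\wedge S^{jL_3}\rangle_\Gamma$ that is zero on the generic subgroups. If $k\ge rj+4\sigma$, then $v_P^k$ has a lift to $\pi_0\langle A_n,T_\sigma\wedge\wt P^k\rangle_\Gamma$ with the same property.
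\end{proposition}

\begin{proof}
Suppose that $P$ is cyclic. All isotropy groups of $S(jL_3)$ equal the diagonal, which acts trivially on the $(k-2)$-connected space $P^{*k}$. So there is a $\Gamma$-map $S(jL_3)\to P^{*k}$. Hence $v_P^k$ factors through $a_{jL_3}$, and the statement follows.

Suppose that $P$ is generalized quaternion. There are no generic subgroups, so any lift will do. Let $Y\cong\mathbb{RP}^3$ be the real projective space of $L_1$. By the projective bundle theorem, $Y_+\wedge H\to H$ has a section as a map of Borel $\Gamma$-equivariant $H$-modules. So the unit $S^0\to\wt Y$ becomes null after smashing with any Borel $H$-module. Set $M=S_{(2)}/T_\sigma$, which is an iterated extension of $\sigma$ $H$-modules. Then the unit $S^0\to\wt Y^\sigma$ becomes null after smashing with $S(jL_3)_+\wedge M$.

By hypothesis, $1\in\pi_0\langle A_n,M\rangle_\Gamma$ lifts to $S(jL_3)_+\wedge M$. Hence it lifts further to $(Y^{*\sigma}\times S(jL_3))_+\wedge M$. The complex $Y^{*\sigma}\times S(jL_3)$ has dimension $4\sigma+4j-2$. All its isotropy groups equal $\{\pm(1,1)\}$, which acts trivially on $P$. So this complex maps equivariantly to $P^{*k}$. It follows that $v_P^k$ is zero in $\pi_0\langle A_n,M\wedge\wt P^k\rangle_\Gamma$, as required.
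\end{proof}

The remaining cyclic subgroups are dealt with by nilpotence.

\begin{lemma}\label{nongeneric}
Let $|P|=p^e$, $d\ge0$ and $W=e(d+1)$. Let $C\subset\Gamma$ be a cyclic subgroup that is not generic. Then the smash product of $a_{L_1}^W\wedge a_{L_2}^W\wedge v_P^{2W}$ with $\tau_{\le d}S_{(p)}$ is null as a map of Borel $C$-spectra.
\end{lemma}

\begin{proof}
This is clear for $C=1$, so let $C_0\subset C$ have order $p$. The integral Euler class of a nonfaithful character $\chi$ of $C$ is divisible by $p$. Since $|C|\le p^e$, its $e$-th power is zero. The spectrum $\tau_{\le d}S_{(p)}$ is an iterated extension of $d+1$ $H\Z$-modules, so its smash product with $a_\chi^W$ is null.

If $C_0\subset1\times P$, then $L_1$ contains a nonfaithful character of $C$. If $C_0\subset P\times1$, the same holds for $L_2$. Otherwise $C_0$ lies in the diagonal, and it acts trivially on $P$ because it is central. Take a character $\chi$ with kernel $C_0$. Since $P*P$ is connected, there is a $C$-map $S(\chi)\to P*P$. So $v_P^2$ factors through $a_\chi$, and the statement is proved.
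\end{proof}

\section{A vanishing line for homotopy orbits}\label{vanishing}

In this section, $\Gamma$ is an arbitrary finite $p$-group, all spectra are $p$-local, and $\lambda=\lambda_p$. We fix a map $\theta\colon S^0\to\Theta$ of connective Borel $\Gamma$-spectra that is null on underlying spectra.

\begin{theorem}\label{line}
For each $\varepsilon>0$, there is a constant $\gamma>0$ with the following property. Let $Z$ be a connective Borel $\Gamma$-spectrum and $d\ge0$. Let $x\in\pi_d(T_\sigma\wedge Z)_{h\Gamma}$ be a class whose transfer to $\pi_d(T_\sigma\wedge Z)_{hC}$ is zero for every cyclic subgroup $C$. If
\[
\sigma\ge(\lambda^{-1}+\varepsilon)d+\gamma\quad\text{and}\quad\delta\ge\varepsilon d+\gamma,
\]
then $x$ maps to zero in $\pi_d(\Theta^\delta\wedge Z)_{h\Gamma}$.
\end{theorem}

We prove a version for $\BP$, and then climb the Adams--Novikov tower. The use of Theorem \ref{nilpotence} for the second step is modeled on work of Burklund \cite[Appendix B]{BHS}, \cite{Bu}. The induction over subgroups follows the pattern of \cite{MNN}.

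\begin{definition}
A map $f\colon E\to E'$ of bounded below Borel $K$-spectra is \emph{negligible} if there is an integer $c\ge1$ such that the induced map
\[
\pi_j(T_\sigma\wedge E\wedge Z)_{hK}\to\pi_j(T_{\sigma-c}\wedge E'\wedge Z)_{hK}
\]
is zero for all connective Borel $K$-spectra $Z$, all $\sigma\ge c$ and all $j\le\lambda\sigma-c$.
\end{definition}

\noindent
The following properties are immediate from the definition and the long exact sequences.
\begin{enumerate}
\item[(N1)] Negligible maps are closed under composition with arbitrary maps, and under smashing with bounded below objects.
\item[(N2)] If $f$ is negligible over $K'\subset K$, then $f\wedge(K/K')_+$ is negligible over $K$.
\item[(N3)] Let $B_1\to B_2\to B_3$ be a cofiber sequence of bounded below objects. If $f\wedge B_3$ and $f'\wedge B_1$ are negligible, then so is $(f'\circ f)\wedge B_2$.
\item[(N4)] Let $f\colon E\to E'$ be a map and $A$ a $K$-complex. If $f\wedge A_+$ and the unit $E\to E\wedge\wt A$ are negligible, then so is $f$.
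\end{enumerate}
Since $\BP$ is an $E_4$-ring \cite{BM}, we may form tensor products of Borel $\BP$-modules.

\begin{lemma}\label{thin}
Let $K$ be a finite $p$-group. Let $g_0,g_1\in\BP^*(BK)$ be homogeneous classes that restrict to $p$ and $v_1$ at the base point. Then the identity of the Borel $K$-spectrum $M=\BP/g_0\otimes_{\BP}\BP/g_1$ is negligible.
\end{lemma}

\begin{proof}
Let $I$ be the fiber of $\BP\to\BP\langle1\rangle$, and set $M_\sigma=I^{\otimes\sigma}\otimes_{\BP}M$. Since $I$ is $\lambda$-connective, $M_\sigma$ is $\lambda\sigma$-connective. The homotopy of $\BP\langle1\rangle\otimes_{\BP}M$ is $\F_p$ in degree zero, so this module is $H$ with the trivial action. Thus each $M_\sigma/M_{\sigma+1}$ is a Borel $H$-module. Moreover, $H_*\BP\langle1\rangle$ is free over $H_*\BP$ on a basis containing $1$. So $H\wedge I\to H\wedge\BP$ is null as a module map, and $M_{\sigma+1}\to M_\sigma$ becomes null after smashing with $H$.

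Hence both $M_\bullet$ and $T_\bullet\wedge M$ are Adams towers of $M$ in Borel $K$-spectra. In particular, the composite of a structure map of either tower with any map to an $H$-module is null. We can therefore construct maps of towers $T_\bullet\wedge M\to M_\bullet\to T_\bullet\wedge M$ over $M$ by induction.

Let $\phi_\sigma$ be the difference between their composite and the identity, and let $\iota$ denote the structure maps. We claim that $\iota\phi_\sigma=0$ for $\sigma\ge1$. We have $\iota\phi_1=\phi_0\iota=0$. If $\iota\phi_\sigma=0$, then $\phi_\sigma$ factors through the fiber of $\iota$, which is an $H$-module. So $\iota\phi_{\sigma+1}=\phi_\sigma\iota=0$, proving the claim. Thus $T_\sigma\wedge M\to T_{\sigma-1}\wedge M$ factors through $M_\sigma$, and we may take $c=1$.
\end{proof}

The Burnside ring of $\Gamma$ contains an element $\beta$ whose mark is $|\Gamma|$ at each cyclic subgroup and $0$ at every other subgroup \cite[IV]{tD}. It is an integral combination of orbits $\Gamma/C$ with $C$ cyclic, and it restricts to the integer $|\Gamma|$ on each cyclic subgroup. Let $E$ be the fiber of $\beta\colon S^0\to S^0$, regarded as a Borel $\Gamma$-spectrum.

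\begin{proposition}\label{BPlevel}
For some $m$, the map $\theta^m\wedge\BP\wedge E$ is negligible.
\end{proposition}

\begin{proof}
We prove the statement over each subgroup $K\subset\Gamma$ by induction on $|K|$. For $K=1$, the map $\theta$ is null.

Let $K\neq1$, and let $A$ be a finite $K$-complex without fixed points. By the induction hypothesis, (N2) and (N3), the map $\theta^m\wedge\BP\wedge E\wedge A_+$ is negligible for some $m$. By (N4), it suffices to find such an $A$ for which the unit $\BP\wedge E\to\BP\wedge E\wedge\wt A$ is negligible.

If $K$ is nonabelian, let $A$ be the complex projective space of an irreducible representation of dimension greater than one. By the projective bundle theorem, $\BP\wedge A_+\to\BP$ has a section. So the unit is null.

If $K$ is abelian and not cyclic, choose a surjection $K\to(\Z/p)^2$. Let $x,y\in\BP^2(BK)$ be the Euler classes of the two coordinate characters, and let $\rho$ be the sum of all nontrivial characters of $(\Z/p)^2$. Under the Thom isomorphism, $a_\rho\wedge\BP$ is multiplication by the Euler class $e$ of $\rho$. By \eqref{linear}, $e$ is a multiple of $xy(x^{p-1}-y^{p-1})$; here we use that the reduced $\BP$-cohomology of $BK$ is $p$-complete. For the classes \eqref{g01}, we have
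\[
xg_0=[p](x)=0,\qquad xy(x^{p-1}-y^{p-1})g_1=y\,[p](x)-x\,[p](y)=0.
\]
So $eg_0=eg_1=0$. It follows that $e$ on $\BP$ factors through $\BP/g_0$, and that $e$ on $\BP/g_0$ factors through $\BP/g_0\otimes_{\BP}\BP/g_1$. Thus $e^2$ is negligible by Lemma \ref{thin} and (N1), and we take $A=S(2\rho)$.

If $K$ is cyclic, let $\chi$ be a character of order $p$ with Euler class $x$. By \eqref{pseries}, we have $0=[p](x)=px+x^pg'$, where $g'$ restricts to $v_1$ at the base point. So $x^pg'$ acts trivially on $\BP/p$, and $x^p$ on $\BP/p$ factors through $\BP/p\otimes_{\BP}\BP/g'$. By Lemma \ref{thin}, the map $a_\chi^p\wedge\BP/p$ is negligible. Over $K$, we have $E\simeq\Sigma^{-1}S/|\Gamma|$, which is an iterated extension of copies of $\Sigma^{-1}S/p$. By (N3), we may take $A=S(l\chi)$ for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
The orbit $\Gamma/C$ acts on homotopy orbits as the transfer to $C$ followed by the projection. So $\beta x=0$, and $x$ lifts to a class $x_0\in\pi_d(T_\sigma\wedge E\wedge Z)_{h\Gamma}$.

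Take $m$ and $c$ as in Proposition \ref{BPlevel}, and let $t=t(d+1)$ be as in Theorem \ref{nilpotence}. Since $t=o(d)$, for a suitable $\gamma$ our assumptions imply
\[
d\le\lambda(\sigma-ct)-c\quad\text{and}\quad mt\le\delta.
\]
Set $Z_i=\overline{\BP}{}^i\wedge\Theta^{mi}\wedge Z$, which is connective. Suppose that $i<t$ and that we have a class
\[
x_i\in\pi_d(T_{\sigma-ci}\wedge E\wedge Z_i)_{h\Gamma}.
\]
By Proposition \ref{BPlevel}, the image of $\theta^mx_i$ in $\pi_d(T_{\sigma-c(i+1)}\wedge\BP\wedge\Theta^m\wedge E\wedge Z_i)_{h\Gamma}$ is zero. So it lifts along $\overline{\BP}\to S$ to a class $x_{i+1}$.

After $t$ steps, the image of $\theta^{mt}x_0$ in $\pi_d(\Theta^{mt}\wedge E\wedge Z)_{h\Gamma}$ lifts to $\overline{\BP}{}^t\wedge(\Theta^{mt}\wedge E\wedge Z)_{h\Gamma}$. Since $E$ is $(-1)$-connective, this image is zero by Theorem \ref{nilpotence}. Thus the statement is proved.
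\end{proof}

\section{On the topological complexity of $S^N/G$}\label{appl}

By enlarging $\gamma$, we may assume in Theorem \ref{bounds} that $N$ is large. We abbreviate $c_p=c_p(N)$ and $\omega_p=\omega_p(N)$. Both are $O(\log N)$, so Lemma \ref{stable} applies to all $a$ and $b$ within $O(\log N)$ of $N/2$.

\begin{proof}[Proof of Theorem \ref{bounds} (1)]
Fix a prime $p$ dividing $|G|$, and a Sylow subgroup $P$ of order $p^e$. Let $n$ be the least integer such that $N_1=r(n+1)-1\ge N$. Take a small $\eta>0$, and let $\gamma_0\ge1$ be the constant given by Theorem \ref{line} for $\eta$, $\Gamma=P^2$ and $\theta=v_P$. Set
\[
\sigma=c_p-\omega_p-1.
\]
If $\sigma<\gamma_0$, then the right-hand side of (1) is negative for large $\gamma$, and there is nothing to prove. Otherwise, set
\[
d=\Bigl\lfloor\frac{\sigma-\gamma_0}{\lambda_p^{-1}+\eta}\Bigr\rfloor,\qquad k=2N_1-d,\qquad\delta=\lceil\eta d+\gamma_0\rceil.
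\]
We claim that $v_P^{k+\delta}$ vanishes on $A_n$.

We begin on a larger space. Set
\[
W=e(d+1),\qquad n'=n+W,\qquad k'=k-2W,\qquad j=\lfloor(k'-4\sigma)/r\rfloor.
\]
Then $n'<j\le2n'$. For $j-n'\le a\le n'$, both $ra/2$ and $r(j-a)/2$ are within $O(\log N)$ of $N/2$. We have $\nu_p\binom ja=\nu_p\binom{rj/2}{ra/2}$, since $r=4$ occurs only for $p=2$. So $\nu_p\binom ja>\sigma$ by Lemma \ref{stable}. By Theorem \ref{AF} and Proposition \ref{transfer}, the class $v_P^{k'}$ has a lift to $\pi_0\langle A_{n'},T_\sigma\wedge\wt P^{k'}\rangle_\Gamma$ that is zero on the generic subgroups.

We next pass to homotopy orbits. Let
\[
Z(n,k)=S^{2-(n+1)(L_1+L_2)}\wedge\wt P^k\wedge S_p,
\]
where $S_p$ is the $p$-complete sphere. This spectrum is $(k-2N_1)$-connective. The cofiber sequences $S^{-V}\to S^0\to DS(V)_+\to S^{1-V}$ give maps
\[
\partial\colon\langle A_n,\wt P^k\rangle_\Gamma\to Z(n,k)_{h\Gamma}.
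\]
They are compatible with smashing with $T_\sigma$, and they take restrictions to transfers. They also take the restriction from $A_{n'}$ to $A_n$ to multiplication by $a_{L_1}^Wa_{L_2}^W$. The fiber of $\partial$ is $(k-N_1)$-connective, so $\partial$ is injective on $\pi_0$ for $k>N_1$.

Our lift thus gives a class $x'\in\pi_0(T_\sigma\wedge Z(n',k'))_{h\Gamma}$. Set
\[
x=a_{L_1}^Wa_{L_2}^Wv_P^{2W}\cdot x'\in\pi_0(T_\sigma\wedge Z(n,k))_{h\Gamma}.
\]
This is a lift of $\partial v_P^k$, and its transfer to each generic subgroup is zero. Since $T_\sigma\wedge Z(n,k)$ is $(-d)$-connective, smashing it with $\tau_{\le d}S_{(p)}$ does not change $\pi_0$ of its homotopy orbits. So by Lemma \ref{nongeneric}, the transfer of $x$ to every other cyclic subgroup is also zero. Theorem \ref{line}, applied to $Z=\Sigma^dZ(n,k)$, now gives $\partial v_P^{k+\delta}=0$. This proves the claim.

For $\eta$ small and $\gamma$ large, depending only on $G$ and $\varepsilon$, we have
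\[
2N-(k+\delta)\ge d-\delta-2r\ge(\lambda_p-\varepsilon)c_p-\gamma\,\omega_p.
\]
Let $k_1$ be the maximum of $k+\delta$ over the primes dividing $|G|$. By Lemma \ref{sylow}, the class $v_G^{k_1}$ vanishes at every prime. It lies in a finitely generated abelian group, so it is zero. Since $k_1\ge N+2$, Proposition \ref{criterion} gives $\TC(X)\le k_1-1$, completing the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} (2)]
Let $P\subset G$ have order $p$ and be central in its normalizer. If $(a,b)\in P^2$ is nontrivial and fixes $g\in G$, then $a=gbg^{-1}$. So $g$ normalizes $P$, and $a=b$. Thus every isotropy group of $P^2$ on a join of copies of $G$ is trivial or the diagonal.

Set $n=\lfloor(N-1)/2\rfloor$, $i=c_p+2\omega_p$ and $k=2n-(p^2-1)i-(p-2)$. Suppose that $\TC(X)\le2k-1$. Then we have $P^2$-maps
\[
A_n\to\overline X{}^2\to G^{*2k}\to S(kL_3).
\]
The first exists since $\overline X$ is $(N-1)$-connected, and the second by Proposition \ref{criterion}. The third exists since $G^{*2k}$ has dimension $2k-1$, while $S(kL_3)$ is $(2k-2)$-connected and fixed by the diagonal.

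On the other hand, in the notation of Proposition \ref{nonvanishing}, we have $\nu_p\binom k{n-m}\le c_p+\omega_p$ by Lemma \ref{stable}. We also have $\mu\le\omega_p$, since $m=O(\log N)$ and $k=N-O(\log N)$. So that proposition gives a contradiction. Therefore $\TC(X)\ge2k$, and
\[
2N-\TC(X)\le\lambda_p(c_p+2\omega_p)+2p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{density}, there is a set of density one on which
\[
\lambda_pc_p(N)=(p^2-1+o(1))\log_pN\quad\text{and}\quad\omega_p(N)=o(\log N)
\]
for all primes $p$ dividing $|G|$. The function $(p^2-1)/\log p$ is increasing. So Theorem \ref{bounds} (1) gives $2N-\TC(X)\ge(q^2-1-o(1))\log_qN$ on this set.

For a subgroup $P$ of order $q$, the order of $N_G(P)/C_G(P)$ divides both $q-1$ and $|G|$. Hence it is $1$. Thus Theorem \ref{bounds} (2) applies to $q$ and gives the opposite inequality.
\end{proof}

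\section{Final remarks}\label{rem}

We close with the limitations of our results and the questions they leave open.

First, our answer to the question of \cite{M1} is asymptotic, and it does not give the exact value of $\TC(S^N/G)$. Some exceptional dimensions are unavoidable. For $G=\Z/2$ and $N=2^e-1$, James's theorem \cite{J} gives $2N-\TC\le2e+O(1)$, whereas $\lambda_2c_2(N)=6(e-1)$. So the term $\gamma\,\omega_p$ cannot be dropped from Theorem \ref{bounds} (1). The term $\varepsilon c_p$, in contrast, comes only from Theorem \ref{nilpotence}.

\begin{question}
Does Theorem \ref{bounds} (1) hold with $\varepsilon=0$?
\end{question}

Next, for an odd prime $p$, our upper bound on $\TC$ uses only the $P^2$-subset $P\subset G$. It therefore ignores the action of $N_G(P)$ on $P$. This does not affect Theorem \ref{main}, but it may matter in dimensions where $c_p(N)$ is unusually small.

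\begin{question}
If $N_G(P)$ acts nontrivially on a cyclic Sylow $p$-subgroup $P$, what is the least $k$ for which $v_G^k$ vanishes at $p$?
\end{question}

Finally, Theorem \ref{bounds} (2) and Theorem \ref{line} need no assumption on the Sylow subgroups. In particular, for every nontrivial finite group $G$ and almost all $N$, we have
\[
\TC(B_NG)\ge2N-(q^2-1+o(1))\log_qN.
\]

\begin{question}
For which finite groups $G$ is this lower bound asymptotically sharp?
\end{question}

\end{document}
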